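\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eu}{\mathrm e}

\begin{document}

\title{\bf On $r$-uniform hypergraphs without linear cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\'arf\'as, Gy\H ori and Simonovits proved that a $3$-uniform hypergraph on $n$ vertices without linear cycles has an independent set of size at least $2n/5$ and a vertex of strong degree at most two. They asked what remains true for $r$-uniform hypergraphs. We show that these have independent sets of size at least $(1/3-o(1))n$, where the error term tends to zero as $r\to\infty$, uniformly in $n$. The constant $1/3$ is best possible. In contrast, for every $r\ge4$ their minimum strong degree can be arbitrarily large.
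\end{abstract}

\section{Introduction}

A set of vertices of a hypergraph $H$ is {\em independent} if it contains no edge, and $\alpha(H)$ is the maximum size of such a set. A {\em linear cycle}, or loose cycle, is a cyclic sequence of $\ell\ge3$ edges in which consecutive edges have exactly one common vertex, these $\ell$ vertices are distinct, and all other pairs of edges are disjoint. The {\em strong degree} $d^+(v)$ is the maximum number of edges through $v$ that pairwise intersect only in $v$.

Motivated by a conjecture of Gy\'arf\'as and S\'ark\"ozy \cite{GS} on cycle partitions, Gy\'arf\'as, Gy\H ori and Simonovits extended two basic properties of forests to triple systems.

\begin{theorem}[\cite{GGS}]\label{old}
If $H$ is a $3$-uniform hypergraph on $n$ vertices without linear cycles, then $\alpha(H)\ge 2n/5$ and $d^+(v)\le2$ for some vertex $v$.
\end{theorem}

They also showed that these hypergraphs are $3$-colorable. Ergemlidze, Gy\H ori and Methuku \cite{EGM} proved that they are $2$-colorable unless they contain the complete hypergraph $K_5^3$. This answered two of the four problems of \cite{GGS}.

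We study the last of these problems, which asks for the extensions to $r$-uniform hypergraphs. The proofs in \cite{EGM,GGS} are built on maximal linear trees. Giving different colors to the vertices of each edge of such a tree takes $r$ colors, so that approach leads to $\alpha(H)\ge n/r$. We know of no better bound in the literature for general $r$. A related theorem that does not depend on the edge size is due to D\'efossez \cite{Def}, who proved a conjecture of Sterboul: a hypergraph that is not $2$-colorable has an odd cycle which is linear except that one pair of consecutive edges may share several vertices. That exception is not available in our problem.

Our main result is the following.

\begin{theorem}\label{main}
For every $\eps>0$ there is an $r_0$ such that the following holds for all $r\ge r_0$ and all $n$. If $H$ is an $r$-uniform hypergraph on $n$ vertices without linear cycles, then three independent sets of $H$ cover at least $(1-\eps)n$ vertices. In particular, $\alpha(H)\ge(1-\eps)n/3$.
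\end{theorem}

A linear cycle has at least $3r-3$ vertices. Hence a disjoint union of copies of $K^r_{3r-4}$ has no linear cycle, and its independence number is $\frac{r-1}{3r-4}n$. Let $c_r$ be the infimum of $\alpha(H)/|V(H)|$ over the $r$-uniform hypergraphs without linear cycles. Then $c_2=1/2$, $c_3=2/5$, and Theorem \ref{main} determines the limit of this sequence.

\begin{corollary}
$\lim_{r\to\infty}c_r=1/3$.
\end{corollary}

The $r_0$ given by our proof is very large. A much shorter argument gives an explicit constant for every uniformity.

\begin{theorem}\label{allr}
If $r\ge3$ and $H$ is an $r$-uniform hypergraph on $n$ vertices without linear cycles, then $\alpha(H)\ge n/625$.
\end{theorem}

These bounds cannot be obtained by removing vertices of small strong degree, because the second half of Theorem \ref{old} does not extend to any larger uniformity.

\begin{theorem}\label{strong}
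For all $r\ge4$ and $d\ge1$ there is an $r$-uniform hypergraph without linear cycles in which $d^+(v)\ge d$ for every vertex $v$.
\end{theorem}

\subsection{Matchings, random sets}

We write $H[X]$ for the subhypergraph induced by $X$. A {\em matching} is a possibly empty set of pairwise disjoint edges. An {\em $s$-random} subset of $W$ contains each element of $W$ independently with probability $s$. We use Chernoff's bound $\Prob(\xi<(1-\delta)\mu)\le\exp(-\delta^2\mu/2)$ for a binomial variable $\xi$ with mean $\mu$.

Let $Z_1$ be an $s$-random subset of $W$. Define $Z_2$ by treating the elements of $W$ independently: with probability $\rho$ an element copies its membership from $Z_1$, and otherwise it joins $Z_2$ with probability $s$. Then $Z_2$ is also $s$-random, and we call the two sets {\em $\rho$-correlated}. The next lemma is standard, see \cite{OD}.

\begin{lemma}\label{corr}
If $Z_1,Z_2$ are $\rho$-correlated and the functions $\varphi,\psi$ take values in $[0,1]$, then, with $a=\E\varphi(Z_1)$ and $b=\E\psi(Z_2)$,
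$$\bigl|\E[\varphi(Z_1)\psi(Z_2)]-ab\bigr|\le\rho\sqrt{ab}.$$
\end{lemma}

Indeed, in the $s$-biased Fourier basis the difference is $\sum_{I\ne\emptyset}\rho^{|I|}\hat\varphi(I)\hat\psi(I)$. By Cauchy--Schwarz its absolute value is at most $\rho\sqrt{\E\varphi^2\,\E\psi^2}\le\rho\sqrt{ab}$.

\subsection{Proof of Theorem \ref{allr}}

We choose matchings in random sets which overlap only in a few randomly chosen vertices. The same idea will be used for Theorem \ref{main}.

Suppose that $\alpha(H)<n/625$. For each $X\subseteq V(H)$ fix a maximal matching $M(X)$ of $H[X]$. It has at least $(|X|-\alpha(H))/r$ edges.

Take an array with $12$ rows and $16$ columns. Each vertex is declared {\em shared} with probability $\sigma$ and {\em private} otherwise. A private vertex is put into one of the $192$ cells, and a shared vertex is put into one cell of every row. All choices of cells are uniform and all choices are independent. A vertex lands in a given cell with probability $\pi=(1-\sigma)/192+\sigma/16\ge1/192$. Given the set $X$ of vertices in this cell, they are shared independently with probability $\lambda=\sigma/(16\pi)$. By continuity we can choose $\sigma\in(0,1)$ so that $\lambda=1/(r-1)$.

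An edge of $M(X)$ with exactly two shared vertices is a {\em connector} for this pair of vertices. Given $X$, an edge of $M(X)$ is a connector with probability $\binom r2\lambda^2(1-\lambda)^{r-2}\ge r\lambda/(2\eu)$. So the expected number of connectors in a row is at least
$$16\cdot\frac{\pi n-\alpha(H)}{r}\cdot\frac{r\lambda}{2\eu}\ge\Bigl(1-\frac{192}{625}\Bigr)\frac{\sigma n}{2\eu}.$$
The connectors of one row are disjoint. Given the shared vertices and the contents of row $i$, the pair of a connector of row $i$ lies in a common cell of some earlier row with probability at most $(i-1)/16$. Therefore the expected number of distinct pairs having a connector is at least
$$\sum_{i=1}^{12}\Bigl(1-\frac{i-1}{16}\Bigr)\frac{433}{625}\cdot\frac{\sigma n}{2\eu}=\frac{2.7279}{\eu}\,\sigma n>\sigma n.$$
In some outcome there are more such pairs than shared vertices, so the simple graph of these pairs has a cycle. Take one connector for each pair of the cycle. A private vertex belongs to at most one connector, so they form a linear cycle. \qed

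\section{Proof of Theorem \ref{strong}}

We join the leaves of a tree to the edges above them. The construction combines the idea of the augmented trees of Alon, Kostochka, Reiniger, West and Zhu \cite{AKRWZ} with the opposite pairs of \cite{GGS}.

Build a linear tree $T$ from a root of depth $0$ as follows. Each vertex of depth $j<d$ is the {\em top} of $d$ edges, whose other vertices are new and have depth $j+1$. The depth of an edge is the depth of its top, and the vertices of depth $d$ are the {\em leaves}. The {\em copies} of an edge $e$ of $T$ are $e$ itself and the sets $(e\setminus\{b\})\cup\{x\}$, where $b\in e$ is not the top of $e$ and $x$ is a leaf that is equal to $b$ or descends from $b$. Let $H$ consist of all copies of all edges of $T$.

A vertex that is not a leaf has strong degree at least $d$ already in $T$. For a leaf $x$, let $b_0,e_1,b_1,\dots,e_d,b_d=x$ be the path from the root to $x$. The $d$ sets $e_j\setminus\{b_j\}$ are disjoint and each forms an edge with $x$. Thus $d^+(x)\ge d$.

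Suppose that $H$ has a linear cycle. Two copies of the same edge have at least $r-2\ge2$ common vertices, so the edges of the cycle are copies of distinct edges of $T$. Let $e$ have minimum depth among these, and let $f$ be its copy on the cycle. Deleting the edge $e$, but not its vertices, splits $T$ into $r$ components, and $f$ has exactly one vertex in each. The vertices of a copy of $e'$ are connected in $T$ by $e'$ and edges deeper than $e'$. Hence each edge of the cycle other than $f$ lies within one component. As these edges form a path, they all lie in the same component. But this path meets $f$ in two vertices, a contradiction. \qed

\section{Proof of Theorem \ref{main}}

Fix $0<\eps<1$. Let $H=(V,E)$ be an $r$-uniform hypergraph on $n$ vertices in which no three independent sets cover $(1-\eps)n$ vertices. We must find a linear cycle when $r$ is large. Set $m=n/r$. Since $H$ has an edge, $m\ge1$, and every matching has at most $m$ edges. The cycle will be found in the following structure.

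\begin{definition}\label{system}
A {\em $\gamma$-system of density $s$} consists of disjoint sets $P_1,P_2,P_3,W\subseteq V$, a set $G\subseteq W$ with $|G|\ge\gamma n$, and for each $i\in\{1,2,3\}$ a random pair $(Z_i,M_i)$ such that
\begin{itemize}\itemsep=0pt
\item $Z_i$ is an $s$-random subset of $W$ and $M_i$ is a matching of $H[P_i\cup Z_i]$;
\item every edge of $M_i$ has at most $sr/\gamma$ vertices in $W$;
\item $\Prob(M_i\text{ covers }x\mid x\in Z_i)\ge\gamma$ for every $x\in G$.
\end{itemize}
\end{definition}

Only the three separate distributions of the pairs $(Z_i,M_i)$ matter here. Edges belonging to different indices $i$ can intersect only in $W$.

\begin{lemma}\label{cycle}
For every $0<\gamma<1$ there is a $K_0(\gamma)$ with the following property. Let $K_1\ge K_0(\gamma)$ and let $r$ be sufficiently large in terms of $\gamma$ and $K_1$. If $H$ has a $\gamma$-system of density $s$ with $K_0(\gamma)\le sr\le K_1$, then $H$ has a linear cycle.
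\end{lemma}

We construct a system in two stages. In Subsection \ref{classes} we color $H$ in batches until all three colors are blocked. Each blocking edge has many vertices in the proposed batch, but it may also use a few other uncolored vertices. In Subsection \ref{construction} we confine these extra vertices to fixed small sets, and then pass to random sets of density about $K/r$ for a large constant $K$. Lemma \ref{cycle} is proved in Subsection \ref{closing}.

We first fix the constants. Put $p_3=1/100$ and define successively
$$\delta_i=\eps p_i/200,\quad d_i=\eps\delta_i/2\quad(i=3,2,1),\qquad p_{i-1}=d_i/20\quad(i=3,2).$$
To a number $0<\eta<1$ we assign
\begin{equation}\label{const}
C=\Bigl\lceil\frac{2}{\eta d_1}\Bigr\rceil,\quad
\beta=\frac{\eps}{10^5C},\quad
\kappa=\frac{\beta p_1}{400},\quad
\gamma=\min\Bigl\{\frac{\eps}{16},\frac1{8C},\frac{p_1}{7}\Bigr\},
\end{equation}
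and a number $0<\zeta\le d_1/10$ with $\zeta\ln(\eu/\zeta)\le\kappa/3$. Then $V$ has at most $(\eu/\zeta)^{\zeta n}\le\exp(\kappa n/3)$ subsets of size at most $\zeta n$. Set $g(\eta)=\zeta/C$, and note that $g(\eta)\le\eta$.

Let $\eta_1=1/2$, $\eta_{j+1}=g(\eta_j)/2$ and $J=\lfloor1/\delta_1\rfloor+1$. Choose $K$ so that
\begin{equation}\label{K}
K\ge K_0(\gamma)\qquad\text{and}\qquad\exp(4\beta K)\ge120C
\end{equation}
hold for the constants assigned to each of $\eta_1,\dots,\eta_J$. All these numbers depend only on $\eps$. We assume that $r$, and hence $n$, is sufficiently large in terms of them.

\subsection{Construction of three color classes}\label{classes}

In greedy coloring arguments, such as Pluh\'ar's \cite{Pl}, an edge is handled at its last vertex. We handle it at the last batch that contains a significant part of it.

\begin{lemma}\label{stuck}
There are $\eta\in\{\eta_1,\dots,\eta_J\}$ and a partition $V=R_1\cup R_2\cup R_3\cup U$ with $|U|\ge\eps n/2$ and the following property. For every $i\in\{1,2,3\}$, every $B\subseteq U$ with $|B|\ge\delta_in$ and every $D\subseteq V$ with $|D|\le d_in$, some edge $e$ satisfies
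\begin{equation}\label{block}
e\subseteq(R_i\cup U)\setminus D,\qquad|e\cap B|\ge\eta r,\qquad|e\cap(U\setminus B)|\le g(\eta)r.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Start with $U=V$ and $R_1=R_2=R_3=\emptyset$, and perform steps $j=1,2,\dots$ as long as $|U|\ge\eps n/2$. In step $j$, we are done if the current partition has the required property with $\eta=\eta_j$. Otherwise take $i,B_j,D_j$ for which it fails, move $B_j$ from $U$ to $R_i$, and mark the vertices of $D_j$. At most $1/\delta_1$ sets can be moved, so $j\le J$ throughout.

Suppose that we reach $|U|<\eps n/2$. Since $|D_j|\le\eps|B_j|/2$, at most $\eps n/2$ vertices are marked. The unmarked parts of $R_1,R_2,R_3$ therefore cover more than $(1-\eps)n$ vertices, so one of them, say that of $R_i$, contains an edge $e$. As $\sum_j\eta_j\le1$, there is a $j$ with $|e\cap B_j|\ge\eta_jr$. Take the largest such $j$. Then $B_j$ was moved to $R_i$. At the beginning of step $j$ we had $e\subseteq(R_i\cup U)\setminus D_j$ and
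$$|e\cap(U\setminus B_j)|=\sum_{j'>j}|e\cap B_{j'}|\le2\eta_{j+1}r=g(\eta_j)r.$$
This contradicts the choice of $B_j$ and $D_j$. \qed

\subsection{Construction of a system}\label{construction}

Fix $\eta$ and the partition given by Lemma \ref{stuck}, together with the constants $C,\beta,\kappa,\gamma,\zeta$ assigned to $\eta$. Set $N=|U|\ge\eps n/2$.

A {\em reserve} is a triple $(T_1,T_2,T_3)$ of disjoint subsets of $U$, each of size at most $\zeta n$. We write $T$ for their union. There are at most $\exp(\kappa n)$ reserves. A triple $(Y_1,Y_2,Y_3)$ of disjoint subsets of $U$ is {\em rich} for a reserve if, for each $i$, the hypergraph $H[R_i\cup T_i\cup(Y_i\setminus T)]$ has $C$ matchings that together cover at least $0.98p_iN$ vertices of $Y_i\setminus T$. A rich triple stays rich when its sets are enlarged.

\begin{claim}\label{rich}
Every triple of disjoint sets $Y_1,Y_2,Y_3\subseteq U$ with $0.99p_iN\le|Y_i|\le2p_iN$ is rich for some reserve.
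\end{claim}

\noindent{\bf Proof.}
We define the matchings and the set $T_i$ for $i=1,2,3$ in this order. Let $D_0=\bigcup_{j<i}(Y_j\cup T_j)$. This is empty for $i=1$, and otherwise $|D_0|\le4p_{i-1}n+2\zeta n\le d_in/2$.

Let $B$ be the set of vertices of $Y_i$ not covered by the matchings already chosen for $i$. If $|B|\ge\delta_in$, build one more matching as follows. As long as it covers at most $d_in/2$ vertices, add an edge given by \eqref{block} for this $B$, where $D$ is the union of $D_0$ and the vertices of the unfinished matching. The finished matching has more than $d_in/(2r)$ edges, so it covers more than $\eta d_in/2$ vertices of $B$. Hence after at most $C$ matchings fewer than $\delta_in\le0.01p_iN$ vertices of $Y_i$ are uncovered.

Let $T_i$ be the set of vertices of $U\setminus Y_i$ covered by these matchings. By \eqref{block}, $|T_i|\le Cm\,g(\eta)r=\zeta n$. The choice of $D_0$ makes the sets $T_i$ disjoint. Finally, a vertex of $Y_i$ covered by a matching chosen for $i$ is not in $T$. Indeed, this matching avoids $T_j$ for $j<i$, and $T_j$ avoids $Y_i$ for $j\ge i$. \qed

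\medskip
Set $s_0=K/r$ and $L=\lfloor p_1/(100s_0)\rfloor\ge p_1/(200s_0)$. Give each $v\in U$ an independent uniform label $(i(v),u(v))\in\{1,2,3\}\times[0,1/3]$. For $0\le\ell\le L$ let
$$Q_i^\ell=\{v\in U: i(v)=i,\ u(v)\le p_i+\ell s_0\},\qquad Q^\ell=(Q_1^\ell,Q_2^\ell,Q_3^\ell).$$
Thus $Q_i^\ell$ is a $(p_i+\ell s_0)$-random subset of $U$. As $N$ is large, Claim \ref{rich} applies to $Q^0$ with probability at least $1/2$. So we can fix one reserve for which $Q^0$ is rich with probability at least $\frac12\exp(-\kappa n)\ge\exp(-2\kappa n)$. From now on richness refers to this reserve.

Let $a_\ell$ be the probability that $Q^\ell$ is rich. Then $\exp(-2\kappa n)\le a_0\le\dots\le a_L\le1$, so we can fix $\ell<L$ with
\begin{equation}\label{flat}
a_{\ell+1}\le\exp(2\kappa n/L)\,a_\ell\le\exp(\beta Km)\,a_\ell.
\end{equation}
Put $Z_i=Q_i^{\ell+1}\setminus(Q_i^\ell\cup T)$. For each rich value of $Q^{\ell+1}$ fix matchings that show its richness, $C$ for each $i$. This choice depends on $Q^{\ell+1}$ only. An edge of a matching chosen for $i$ is {\em $i$-short} if it has at most $h_0=7K/p_1$ vertices in $Z_i$. A {\em failure} occurs if $Q^{\ell+1}$ is rich and, for some $i$, the $i$-short edges cover fewer than $0.9s_0N$ vertices of $Z_i$.

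\begin{claim}\label{failure}
Given any rich value of $Q^{\ell+1}$, a failure has probability at most $\frac1{10}\exp(-\beta Km)$.
\end{claim}

\noindent{\bf Proof.}
Under this condition $Z_i$ is a $\lambda_i$-random subset of $Q_i^{\ell+1}\setminus T$, where
$$\frac{s_0}{1.01p_i}\le\lambda_i=\frac{s_0}{p_i+(\ell+1)s_0}\le\frac{s_0}{p_1}.$$
The number of vertices of $Z_i$ covered by the $C$ matchings is binomial with mean at least $0.97s_0N$. By Chernoff's bound it is less than $0.95s_0N$ with probability at most $\exp(-s_0N/10^4)$.

For an edge $e$, the variable $\xi=|e\cap Z_i|$ is binomial with mean at most $K/p_1$. Hence $\E\exp(2\xi)\le\exp((\eu^2-1)K/p_1)\le\exp(h_0)$. Let $\xi'=\xi$ if $\xi>h_0$, and $\xi'=0$ otherwise. Then $\E\exp(\xi')\le1+\E\exp(2\xi-h_0)\le2$. Within one matching the variables $\xi'$ are independent, and there are at most $m$ of them. By Markov's inequality their sum exceeds $s_0N/(20C)$ with probability at most $2^m\exp(-s_0N/(20C))$.

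If none of these events occurs, then discarding the edges that are not $i$-short loses at most $0.05s_0N$ vertices of $Z_i$, and there is no failure. Since $s_0N\ge\eps Km/2$, both $s_0N/10^4$ and $s_0N/(20C)$ are at least $5\beta Km$. So a failure has probability at most $6C\,2^m\exp(-5\beta Km)$. The claim follows from \eqref{K} and $m\ge1$. \qed

\medskip
By Claim \ref{failure} and \eqref{flat}, the total probability of a failure is at most $a_\ell/10$. Therefore some rich value $(Q_1,Q_2,Q_3)$ of $Q^\ell$ has conditional failure probability at most $1/10$. We condition on this value from now on, so $Q^{\ell+1}$ is certainly rich. The sets
$$P_i=R_i\cup T_i\cup(Q_i\setminus T)\quad(i=1,2,3),\qquad W=U\setminus(T\cup Q_1\cup Q_2\cup Q_3)$$
are disjoint, and the $i$-short edges lie in $P_i\cup Z_i$. Each $Z_i$ is now an $s$-random subset of $W$, where
$$s_0\le s=\frac{s_0}{1-\sum_{j=1}^3(p_j+\ell s_0)}\le1.02s_0.$$

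For $x\in W$ let $q_i(x)$ be the probability that an $i$-short edge covers $x$, given $x\in Z_i$. Then $s\sum_xq_i(x)\ge0.9\cdot0.9s_0N$, so $\sum_xq_i(x)\ge3N/4$. It follows that
$$\sum_{x\in W}\min_iq_i(x)\ge\sum_{x\in W}\bigl(q_1(x)+q_2(x)+q_3(x)-2\bigr)\ge N/4.$$
Hence $G=\{x\in W:\min_iq_i(x)\ge1/8\}$ has at least $N/8\ge\eps n/16$ elements.

Choose one of the $C$ matchings for $i$ uniformly at random, and let $M_i$ consist of its $i$-short edges. Each edge of $M_i$ has at most $h_0\le sr/\gamma$ vertices in $W$. Given that a vertex of $G$ is in $Z_i$, it is covered by $M_i$ with probability at least $1/(8C)$. By \eqref{const} we have a $\gamma$-system of density $s$, and $K\le sr\le2K$. Thus Theorem \ref{main} follows from Lemma \ref{cycle} with $K_1=2K$.

\subsection{Proof of Lemma \ref{cycle}}\label{closing}

Suppose that $H$ has no linear cycle. We use the absence of linear triangles to show that two of the three matchings can be made to have many one-point intersections. These will give a linear cycle of even length. Set
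$$A=2^{20}\gamma^{-11},\qquad\theta=\frac{\gamma^4}{64A},\qquad K_0(\gamma)=\theta^{-3},$$
and put $k=sr$, $h=k/\gamma$ and $\rho=A/k$. Then $sn=km$, $\theta k\ge2$ and $\rho\le\theta$. Since $K_0(\gamma)\le k\le K_1$ and $s=k/r$, for large $r$ we have
\begin{equation}\label{smalls}
2hs<\theta,\qquad skh^4\le\theta^2,\qquad s\le\rho.
\end{equation}

An edge is {\em $i$-possible} if it belongs to $M_i$ with positive probability. Such an edge lies in $P_i\cup W$ and has at most $h$ vertices in $W$. For distinct $x,y\in W$ let
$$w_i(x,y)=\Prob(\text{an edge of $M_i$ contains $x$ and $y$}\mid x,y\in Z_i).$$
Counting the other vertices of $W$ in the edge that covers $x$, we get
\begin{equation}\label{degree}
s\sum_{y\ne x}w_i(x,y)\le h\qquad\text{for all }x\in W.
\end{equation}
For $i=2,3$ let $F_i$ be the graph on $W$ formed by the pairs with $w_i(x,y)\ge\theta$. By \eqref{degree} its degrees are at most $h/(s\theta)$. A {\em cherry} with {\em center} $x$ is a triple $(x,y,z)$ of distinct vertices with $xy\in F_2$ and $xz\in F_3$.

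\begin{claim}\label{cherry}
If $(x,y,z)$ is a cherry, then every $1$-possible edge containing $y$ and $z$ also contains $x$.
\end{claim}

\noindent{\bf Proof.}
Suppose that $e_1$ is $1$-possible, $y,z\in e_1$ and $x\notin e_1$. Given $x,y\in Z_2$, the set $Z_2$ meets $e_1\setminus\{y\}$ with probability at most $hs<\theta\le w_2(x,y)$. So some $2$-possible edge $e_2$ contains $x$ and satisfies $e_1\cap e_2=\{y\}$. In the same way, $2hs<\theta\le w_3(x,z)$ gives a $3$-possible edge $e_3$ with $e_3\cap(e_1\cup e_2)=\{x,z\}$. Then $e_1,e_2,e_3$ form a linear cycle. \qed

\medskip
For $i=2,3$, call a vertex $x\in W$ {\em $i$-thin} if it lies in an edge $e\in M_1$ and has fewer than $\theta k$ neighbors in $e$ in the graph $F_i$.

\begin{claim}\label{thin}
For $i=2$ or $i=3$, the expected number of $i$-thin vertices in $G$ is at least $\gamma^2sn/4$.
\end{claim}

\noindent{\bf Proof.}
Call $(x,x',y,z)$ a {\em square} if $x\ne x'$, both $(x,y,z)$ and $(x',y,z)$ are cherries, and some $1$-possible edge contains $y$ and $z$. There are at most $n(h/(s\theta))^2$ cherries $(x,y,z)$, and by Claim \ref{cherry} each extends to at most $h$ squares. A square has four distinct vertices, so the expected number of squares inside $Z_1$ is at most $s^2nh^3/\theta^2$. By \eqref{smalls} this is at most $m/h$. Thus the edges of $M_1$ that contain a square cover at most $m$ vertices of $W$ in expectation.

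An edge $e\in M_1$ without a square contains at most $h^2$ cherries, since each ordered pair $(y,z)$ has at most one center. A vertex of $e\cap W$ that is neither $2$-thin nor $3$-thin is the center of at least $\theta k(\theta k-1)\ge\theta^2k^2/2$ of these cherries. So $e$ has at most $2/(\gamma\theta)^2$ such vertices.

Altogether, the expected number of vertices of $W$ that are covered by $M_1$ and are neither $2$-thin nor $3$-thin is at most $3m/(\gamma\theta)^2$. As $k\ge\theta^{-3}$ and $6\theta\le\gamma^4$, this is at most $\gamma^2km/2=\gamma^2sn/2$. On the other hand, $M_1$ covers at least $\gamma^2sn$ vertices of $G$ in expectation. The claim follows. \qed

\medskip
By symmetry we may assume that Claim \ref{thin} holds for $i=2$, and we say {\em thin} for $2$-thin. We no longer need $M_3$. If $x$ is thin and $x\in e\in M_1$, then
\begin{equation}\label{light}
\sum_{y\in e\cap W,\ y\ne x}w_2(x,y)\le\theta k+\theta h\le2\theta h.
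\end{equation}

Now take $Z_1$ and $Z_2$ to be $\rho$-correlated. Given these sets, choose $M_1$ and $M_2$ independently, each $M_i$ from its conditional distribution given $Z_i$. A vertex of $W$ belongs to $Z_1\cap Z_2$ with probability $\sigma=s(\rho+(1-\rho)s)$. By \eqref{smalls}, $\rho s\le\sigma\le2\rho s$. For $f\in M_2$ let $t(f)$ be the number of edges of $M_1$ that meet $f$ in exactly one vertex.

\begin{claim}\label{touch}
$\E\sum_{f\in M_2}t(f)\ge A\gamma^3m/8$.
\end{claim}

\noindent{\bf Proof.}
Let $X_1$ be the number of thin vertices of $G$ covered by $M_2$. Let $X_2$ be the number of ordered pairs $(x,y)$ of distinct vertices of $W$ such that $x$ is thin, and both $M_1$ and $M_2$ have an edge containing $x$ and $y$. Then $\sum_ft(f)\ge X_1-X_2$.

If we condition on one or two given vertices being in $Z_1\cap Z_2$, the two sets remain $\rho$-correlated on the rest of $W$. So Lemma \ref{corr} applies to any event concerning $M_1$ and any event concerning $M_2$, with $\varphi$ and $\psi$ their probabilities given $Z_1$ and $Z_2$.

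Let $a(x)=\Prob(x\text{ is thin}\mid x\in Z_1)$. Claim \ref{thin} says that $\sum_{x\in G}a(x)\ge\gamma^2n/4$, hence
$$\E X_1\ge\sigma\sum_{x\in G}\bigl(\gamma a(x)-\rho\bigr)\ge\sigma n\Bigl(\frac{\gamma^3}{4}-\rho\Bigr)\ge\frac{15}{64}\gamma^3\sigma n.$$

Let $u(x,y)\le w_1(x,y)$ be the probability, given $x,y\in Z_1$, that $x$ is thin and its edge in $M_1$ contains $y$. For every $x$, inequalities \eqref{light} and \eqref{degree} give
$$s\sum_{y\ne x}u(x,y)w_2(x,y)\le2\theta h,\qquad s\sum_{y\ne x}\sqrt{u(x,y)w_2(x,y)}\le h.$$
Therefore
\begin{align*}
\E X_2&\le\sigma^2\sum_x\sum_{y\ne x}\Bigl(u(x,y)w_2(x,y)+\rho\sqrt{u(x,y)w_2(x,y)}\Bigr)\\
&\le\sigma n\cdot2\rho h\,(2\theta+\rho)\le\frac{6A\theta}{\gamma}\,\sigma n=\frac6{64}\gamma^3\sigma n.
\end{align*}
Since $\sigma n\ge\rho sn=Am$, the claim follows. \qed

\medskip
It remains to find a cycle that is not spoiled by larger intersections. For $f\in M_2$ let $b(f)=|f\cap Z_1|$. At most $b(f)$ edges of $M_1$ meet $f$, so $t(f)\le b(f)$. Given $(Z_2,M_2)$, the variable $b(f)$ is binomial with mean at most $h\sigma/s\le2A/\gamma$, so its second moment is at most $8A^2/\gamma^2$. With $\Delta=128A/\gamma^5$ we get
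$$\E\sum_{f\in M_2,\ b(f)>\Delta}t(f)\le\frac1\Delta\,\E\sum_{f\in M_2}b(f)^2\le\frac{8A^2m}{\gamma^2\Delta}=\frac{A\gamma^3m}{16}.$$
By Claim \ref{touch} we can fix an outcome in which $M'=\{f\in M_2:b(f)\le\Delta\}$ satisfies
$$S:=\sum_{f\in M'}t(f)\ge A\gamma^3m/16\ge2m.$$
As $|M'|\le m$, Cauchy--Schwarz gives $\sum_{f\in M'}\binom{t(f)}2\ge S^2/(2m)-S/2\ge S^2/(4m)$.

Select each edge of $M_1$ independently with probability $q=1/(2\Delta)$. Call $f\in M'$ {\em useful} if it meets exactly two selected edges, each in exactly one vertex. This has probability at least $\binom{t(f)}2q^2(1-q)^\Delta\ge\binom{t(f)}2q^2/2$. So the expected number of useful edges is at least
$$\frac{q^2S^2}{8m}\ge qm\cdot\frac{A\gamma^{11}}{2^{19}}=2qm,$$
while the expected number of selected edges is at most $qm$. Fix a selection with more useful edges than selected edges.

Regard the selected edges as the vertices of a multigraph, in which each useful edge joins the two selected edges that it meets. This multigraph has no loops and has more edges than vertices. Hence it has a cycle $e_1,f_1,\dots,e_j,f_j$ with $j\ge2$, where the $e_i$ are selected and the $f_i$ are useful. The $e_i$ are pairwise disjoint, and so are the $f_i$. Each $f_i$ meets its two neighbors in one vertex each and meets no other selected edge. These $2j$ edges form a linear cycle of $H$. This contradiction proves Lemma \ref{cycle}, and with it Theorem \ref{main}. \qed

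\section{Conjectures, open problems}

We have not determined $c_r$ for any fixed $r\ge4$. The complete hypergraph $K^r_{3r-4}$ is extremal for $r=2$ and $r=3$, and by Theorem \ref{main} it is asymptotically extremal for large $r$.

\begin{conjecture}
$c_r=\frac{r-1}{3r-4}$ for every $r\ge2$.
\end{conjecture}

\begin{problem}
Can the $\eps n$ exceptional vertices in Theorem \ref{main} be avoided? In other words, is every uniform hypergraph without linear cycles $3$-colorable?
\end{problem}

\begin{problem}
Does Theorem \ref{allr} hold, with some positive constant, for hypergraphs whose edges have arbitrary sizes at least two?
\end{problem}

\end{document}
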